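\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:formal}}
\newtheorem*{thmB}{Theorem \ref{thm:ses}}
\newtheorem*{thmC}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bo}{\mathfrak b}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
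\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\K}{\mathsf K}
\newcommand{\Q}{\mathsf Q}
\newcommand{\KO}{\boldsymbol K_0^\Delta}
\newcommand{\pp}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{Id}

\title{2-Verma modules by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Naisse and Vaz that dg-enhanced KLR algebras
categorify the parabolic Verma modules of every symmetrizable quantum Kac--Moody algebra.
We embed these algebras in the smash product of a Koszul complex with a symmetric group.
The basis theorem then becomes a rank count, formality follows from the Leibniz rule applied
to one element, and the commutator relation is read off from an expansion at infinity.
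As a special case, we recover the projectivity and commutator theorems of Kang and Kashiwara.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The algebras of Khovanov--Lauda \cite{KL1,KL2} and Rouquier \cite{Ro} categorify the negative
half of a quantum Kac--Moody algebra $U_q(\g)$. Their cyclotomic quotients categorify the
irreducible integrable highest weight modules, by theorems of Kang--Kashiwara \cite{KK} and
Webster \cite{We}.

\smallskip

After treating $\mathfrak{sl}_2$ in \cite{NV1,NV2}, Naisse and Vaz extended this picture to
parabolic Verma modules in \cite{NV}. They enlarge the KLR algebra to an algebra $R_\bo$ by
adding odd generators, called floating dots. A parabolic subalgebra $\p$ and a dominant weight
$N$ of its Levi factor determine a differential $d_N$ on $R_\bo$, whose homology is a partially
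cyclotomic quotient $R_\p^N$. Induction and restriction make the derived category of
$(R_\bo,d_N)$ a categorification of the parabolic Verma module $M^\p(\Lambda,N)$.

\smallskip

Most of the proof in \cite{NV} consists of diagrammatic inductions. They are needed to
construct a basis, to show that a certain composite of two maps is a monic polynomial, to show
that a certain projection is a map of bimodules, and to find the leading terms of the
differential on the cokernel of $\F_i\E_i\to\E_i\F_i$. The second of these adapts the central
computation of \cite{KK}. Maksimau and Vaz \cite{MV} later transported the formality theorem to
Hecke algebras, using \cite{NV} as input. Maksimau and Stroppel \cite{MS} explained $R_\bo$ and
its basis geometrically in the case of quivers.

\smallskip

In this paper we remove all four inductions. Once finitely many polynomials in the dots are
inverted, $R_\bo$ becomes a smash product in which the symmetric group simply permutes even
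variables $x_a$ and odd variables $\eta_a$, and $d_N$ becomes a Koszul differential. We draw
three consequences.
\begin{enumerate}
\item The algebra $R_\bo$ is spanned over the dots by elements indexed by the Weyl group of
type $B$. They are independent because their number is the rank of the smash product.
\item A monic polynomial multiple $y$ of the last odd variable lies in $R_\bo$. The identity
that is computed by induction in \cite{KK} and \cite{NV} is replaced by the Leibniz rule for $y$.
\item Discarding the permutations that move the last strand, and expanding at infinity in the
last variable, is visibly a map of dg-bimodules. It gives the commutator sequence, a closed
formula for the differential on its cokernel, and the splitting in the integrable directions.
\end{enumerate}
We then compute the Grothendieck group with characters, so that neither canonical bases nor
positivity of the grading is needed.

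\smallskip

The statements we prove are those of \cite{NV}, and several ideas are inherited. The two-term
complex, the plan of inverting its differential up to a monic polynomial, and the triangular
retraction in Section~\ref{sec:cyc} come from \cite{KK}; their dg versions and the use of the
long exact sequence come from \cite{NV}. Lemmas~\ref{lem:tight}, \ref{lem:acyclic}
and~\ref{lem:mackey} are short arguments from those two papers, which we include with proofs.
Localizing a KLR algebra to a smash product is due to Rouquier \cite{Ro}. For
$\mathfrak{sl}_2$, floating dots were related to permuted odd variables in \cite{AEHL}. Bases
of the shape in (1) are familiar from KLR algebras of type $B$ \cite{VV}, and the series in (3)
are in the spirit of the generating functions of \cite{BSW}.

No result of \cite{KK}, \cite{We}, \cite{NV} or \cite{Na} is assumed. Besides textbook facts on
Coxeter groups and quantum groups, we quote three properties of ordinary KLR algebras: the
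polynomial representation, the Serre isomorphisms, and the linear independence of simple
characters.

\subsection*{Outline of the paper}

Section~\ref{sec:verma} contains a criterion for recognizing $M^\p(\Lambda,N)$. In
Section~\ref{sec:klr} we localize $R_\bo$ and find a basis. In Section~\ref{sec:formal} we
prove the following, over any commutative ring.

\begin{thmA}
The projection $(R_\bo(m),d_N)\to(R_\p^N(m),0)$ is a quasi-isomorphism.
\end{thmA}

Section~\ref{sec:action} treats the induction and restriction functors. Below, $\K_i$ is a
grading shift and $\Q_i=\bigoplus_{\ell\ge0}q_i^{1+2\ell}\id$.

\begin{thmB}
There are natural isomorphisms $\F_i\E_j\cong\E_j\F_i$ for $i\ne j$, and natural short exact
sequences of dg-modules
\[
0\to\F_i\E_i\to\E_i\F_i\to\cone\bigl(\Q_i\K_i\to\Q_i\K_i^{-1}\bigr)\to0 .
\]
\end{thmB}

Taking homology gives the commutator relations for $R_\p^N$ (Theorem~\ref{thm:cyc}). In
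Section~\ref{sec:cat} we work over an arbitrary field and obtain the main theorem of \cite{NV}.
It describes the asymptotic Grothendieck group of the c.b.l.f.\ derived category
$\cM^\p(\Lambda,N)$ of $(R_\bo,d_N)$.

\begin{thmC}
The functors $\E_i,\F_i$ make ${}_\bQ\KO(\cM^\p(\Lambda,N))$ a weight module over $U_q(\g)$,
and this module is isomorphic to $M^\p(\Lambda,N)$.
\end{thmC}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parabolic Verma modules}\label{sec:verma}

\subsection{Conventions}

Fix a symmetrizable Cartan datum with finite index set $I$, simple roots $\alpha_i$, simple
coroots $\alpha_i^\vee$ and form $(-|-)$. Put
\[
d_i=\tfrac12(\alpha_i|\alpha_i),\qquad q_i=q^{d_i},\qquad
d_{ij}=-\alpha_i^\vee(\alpha_j),\qquad X^+=\textstyle\bigoplus_i\bN\alpha_i .
\]
For $\nu=\sum\nu_i\alpha_i\in X^+$ let $|\nu|=\sum\nu_i$, and let $\Seq(\nu)$ be the set of
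words in $I$ with $\nu_i$ letters equal to $i$. The quantum group $U_q(\g)$ has Chevalley
generators $E_i,F_i$ subject to the quantum Serre relations and to
\[
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad K_i=q_i^{\alpha_i^\vee}.
\]

Fix a partition $I=I_f\sqcup I_r$. It determines the standard parabolic subalgebra $\p$ that
contains the $F_i$ with $i\in I_f$. Fix also $N=(n_i)_{i\in I_f}$ with $n_i\in\bN$, and
indeterminates $\Lambda=(\lambda_i)_{i\in I_r}$. For $i\in I_f$ we set $\lambda_i=q_i^{n_i}$.
Let $\bK$ be a field containing $\bQ(q,\Lambda)$.

By a \emph{weight module} we mean a $U_q(\g)$-module $V=\bigoplus_{\nu\in X^+}V_\nu$ over $\bK$
such that $F_iV_\nu\subset V_{\nu+\alpha_i}$, $E_iV_\nu\subset V_{\nu-\alpha_i}$, and $K_i$
acts on $V_\nu$ by $\lambda_iq_i^{-\alpha_i^\vee(\nu)}$. Any further Cartan generators act on
$V_\nu$ by the scalars that the highest weight prescribes, and play no role. A nonzero vector
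of some $V_\nu$ is \emph{singular} if all the $E_i$ kill it. Every nonzero weight module has a
singular vector.

The \emph{parabolic Verma module} $M^\p(\Lambda,N)$ is induced from the simple integrable
module of highest weight $(\lambda_i)_{i\in I}$ over the Levi factor. By the usual presentation
of the latter \cite[\S3.5, \S6.2]{Lu}, it is the universal weight module generated by a
singular vector $v$ of degree $0$ with $F_i^{n_i+1}v=0$ for $i\in I_f$. These $F_i$ act locally
nilpotently on it.

\subsection{A recognition lemma}

The following is the classical Casimir argument.

\begin{lem}\label{lem:recognition}
Let $V$ be a weight module with $\dim V_0=1$. Suppose that all singular vectors lie in $V_0$,
and that $F_i$ is locally nilpotent for $i\in I_f$. Then $V\cong M^\p(\Lambda,N)$.
\end{lem}

\begin{proof}
The quantum Casimir operator $\Omega$ of \cite[\S6.1]{Lu} acts naturally on weight modules. It
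preserves degrees, fixes singular vectors, and satisfies $E_i\Omega=K_i^2\Omega E_i$ and
$\Omega F_i=F_iK_i^2\Omega$. (These formulas come from identities in $U_q(\g)$ for the partial
sums of $\Omega$, so they hold whatever the eigenvalues of the $K_i$.) Put
\[
c(\nu)=q^{-(\nu|\nu)}\prod_i(q_i\lambda_i)^{2\nu_i}.
\]
Then $c(\nu+\alpha_i)/c(\nu)$ is the eigenvalue of $K_i^2$ in degree $\nu$. Hence the operator
$\Xi$ given by $c(\nu)^{-1}\Omega$ in degree $\nu$ is a module endomorphism.

We have $\Xi=1$ on $M^\p(\Lambda,N)$, which is generated in degree $0$. We also have $\Xi=1$ on
$V$, because the submodule $(\Xi-1)V$ vanishes in degree $0$ and so has no singular vector.

Take $0\ne v\in V_0$. For $i\in I_f$ the vector $F_i^{n_i+1}v$ is killed by all the $E_j$, so
it is zero. We get a map $M^\p(\Lambda,N)\to V$ that is bijective in degree $0$. Suppose its
kernel or cokernel has a singular vector, necessarily of some degree $\nu\neq0$. Then
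$c(\nu)=1$. This means that $\nu_i=0$ for $i\in I_r$ and
\[
\sum_{i\in I_f}d_i\nu_i\bigl(2n_i+2-\alpha_i^\vee(\nu)\bigr)=0 .
\]
But local nilpotence of $F_i$ forces $n_i-\alpha_i^\vee(\nu)\ge0$ for $i\in I_f$, so the sum is
positive. Thus the kernel and the cokernel vanish.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localized $\bo$-KLR algebras}\label{sec:klr}

Let $\Bbbk$ be a commutative ring. Choose $r_i\in\Bbbk^\times$ and, for $i\ne j$, polynomials
$Q_{ij}(u,v)=Q_{ji}(v,u)$ over $\Bbbk$. We require that $Q_{ij}$ be homogeneous of degree
$-2(\alpha_i|\alpha_j)$ when $\deg u=2d_i$ and $\deg v=2d_j$, and that the coefficient of
$u^{d_{ij}}$ be invertible. Put $Q_{ii}=0$. We call a polynomial in one variable, or a Laurent
series in its inverse, \emph{monic} if its leading coefficient lies in $\Bbbk^\times$. The
Koszul sign rule is in force throughout.

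\subsection{Generators and relations}

Let $P_m=\bigoplus_{\bi\in I^m}\Bbbk[x_1,\dots,x_m]1_\bi$, where the $1_\bi$ are orthogonal
idempotents. The group $S_m=\langle\sigma_1,\dots,\sigma_{m-1}\rangle$ acts on $P_m$ by
permuting both the variables and the letters of $\bi$. A relation that involves letters $i_k$
is understood to be multiplied on the right by $1_\bi$.

The \emph{KLR algebra} $R(m)$ is generated by $P_m$ and $\tau_1,\dots,\tau_{m-1}$. The
relations are $\tau_k1_\bi=1_{\sigma_k\bi}\tau_k$, $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$,
and
\begin{align*}
\tau_kp-\sigma_k(p)\tau_k&=\delta_{i_ki_{k+1}}r_{i_k}\frac{p-\sigma_k(p)}{x_k-x_{k+1}}
\qquad(p\in\Bbbk[x_1,\dots,x_m]),\\
\tau_k^2&=Q_{i_ki_{k+1}}(x_k,x_{k+1}),\\
\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1}&=\delta_{i_ki_{k+2}}r_{i_k}
\frac{Q_{i_ki_{k+1}}(x_k,x_{k+1})-Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}.
\end{align*}

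We now transcribe the diagrammatic definition of \cite[\S3]{NV}. For $0\le k\le m$, $j\in I$
and $a\in\bN$, the symbol $\omega_{k,j}^a$ stands for the floating dot with subscript $j$ and
superscript $a$ that has $k$ strands on its left. For $p=\sum_ap_az^a$ with
$p_a\in\Bbbk[x_1,\dots,x_m]$ we abbreviate
$\omega_{k,j}[p]=\sum_a(-1)^ap_a\,\omega_{k,j}^a$.

\begin{defn}[\cite{NV}]\label{def:Rb}
The algebra $A_m=R_\bo(m)$ is generated by $R(m)$ and the $\omega_{k,j}^a$. The floating dots
anticommute and square to zero, $\omega_{k,j}^a$ commutes with $P_m$ and with $\tau_l$ for
$l\ne k$, and $\omega_{0,j}^a=0$. Moreover, for $p\in\Bbbk[z]$,
\begin{align}
\omega_{k,j}[(x_k-z)p]&=\omega_{k-1,j}[p]&&\text{if }i_k=j,\label{eq:f1}\\
\omega_{k,j}[p]&=\omega_{k-1,j}[Q_{i_kj}(x_k,z)p]&&\text{if }i_k\ne j,\label{eq:f2}
\end{align}
and, if $i_k\ne i_{k+1}=j$,
\begin{equation}\label{eq:f3}
\tau_k\,\omega_{k,j}[p]\,\tau_k=\omega_{k+1,j}[p]+
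\omega_{k-1,j}\Bigl[\frac{Q_{i_kj}(x_k,x_{k+1})-Q_{i_kj}(x_k,z)}{x_{k+1}-z}\,p\Bigr].
\end{equation}
\end{defn}

The \emph{homological degree} counts floating dots. There is also an internal grading by
monomials in $q$ and $\Lambda$. With $\mu=\alpha_{i_1}+\dots+\alpha_{i_k}$, it is given by
\[
\deg x_k1_\bi=q_{i_k}^2,\qquad
\deg\tau_k1_\bi=q^{-(\alpha_{i_k}|\alpha_{i_{k+1}})},\qquad
\deg\omega_{k,j}^a1_\bi=\lambda_j^2q_j^{2(1+a+\mu_j-\alpha_j^\vee(\mu))}.
\]
For $|\nu|=m$, the central idempotent $\sum_{\bi\in\Seq(\nu)}1_\bi$ cuts out a direct factor
$A_\nu$ of $A_m$, and we use the same notation for related algebras. The relations are
preserved by the anti-involution $\psi$ that fixes all generators. For $m\ge1$ put
\[
\tau_0=\sum_\bi\omega_{1,i_1}^01_\bi .
\]
This is the tight floating dot of \cite{NV}.

\begin{lem}\label{lem:tight}
The algebra $A_m$ is generated by $P_m$ and $\tau_0,\dots,\tau_{m-1}$. The element $\tau_0$
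commutes with $P_m$ and with $\tau_k$ for $k\ge2$, and
\[
\tau_0^2=0,\qquad\tau_0\tau_1\tau_0\tau_1=-\tau_1\tau_0\tau_1\tau_0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:f1} and \eqref{eq:f2} we have $\omega_{1,j}[p]=\delta_{ji_1}p(x_1)\tau_0$. We
express $\omega_{k+1,j}[p]1_\bi$ through floating dots further to the left. Relations
\eqref{eq:f2} and \eqref{eq:f3} do this unless $i_k=i_{k+1}=j$. In that case
$\omega_{k,j}[p]=x_{k+1}\omega_{k+1,j}[p]-\omega_{k+1,j}[zp]$ by \eqref{eq:f1}, and so
\begin{equation}\label{eq:equal}
\tau_k\,\omega_{k,j}[p]\,\tau_k=-r_j\,\omega_{k+1,j}[p]\,\tau_k .
\end{equation}
Now $x_k\tau_k-\tau_kx_{k+1}=r_j$ recovers $\omega_{k+1,j}[p]$ from the right-hand side.

Among the relations, only the last needs an argument. Put $\omega=\omega_{2,i_2}[1]$. If
$i_1\ne i_2$, then $\tau_1\tau_0\tau_1=\omega$ by \eqref{eq:f3}, and this anticommutes with
$\tau_0$. If $i_1=i_2=j$, then $\tau_0\omega=-\omega_{2,j}[z]\,\omega$ commutes with $\tau_1$.
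By \eqref{eq:equal}, both sides of the relation then equal $-r_j\tau_0\omega\tau_1$.
\end{proof}

\subsection{The smash product}

Let $\cP_m$ be obtained from $P_m$ by inverting $x_a-x_b$ and $Q_{ij}(x_a,x_b)$ for all
$a\ne b$ and $i\ne j$. These elements are monic in $x_a$, so $P_m\subset\cP_m$. Put
\[
\cA_m=\Bigl(\cP_m\otimes\textstyle\bigwedge(\eta_1,\dots,\eta_m)\Bigr)\rtimes S_m,
\qquad w(\eta_a)=\eta_{w(a)}.
\]
Order $I$ totally. Let $\kappa_{ij}(u,v)$ be $Q_{ij}(u,v)$, $r_i/(v-u)$ or $1$ according as
$i<j$, $i=j$ or $i>j$, and set
$g_k=\sum_\bi\kappa_{i_ki_{k+1}}(x_k,x_{k+1})1_\bi\,\sigma_k\in\cP_m^\times\sigma_k$.
For $h\in\cP_m\otimes\bigwedge(\eta_1,\dots,\eta_m)$ we have
\begin{equation}\label{eq:conj}
g_khg_k=\sigma_k(h)\cdot
\begin{cases}
Q_{i_ki_{k+1}}(x_k,x_{k+1})&\text{if }i_k\ne i_{k+1},\\
-r_{i_k}^2(x_k-x_{k+1})^{-2}&\text{if }i_k=i_{k+1}.
\end{cases}
\end{equation}
We grade $\cA_m$ by giving $g_k1_\bi$ the degree of $\tau_k1_\bi$, and giving $\eta_a1_\bi$
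internal degree $\lambda_{i_a}^2$ and homological degree $1$.

\begin{prop}\label{prop:rep}
The inclusion $P_m\subset\cP_m$ extends to a homomorphism $A_m\to\cA_m$ with
\begin{align}
\tau_k&\mapsto g_k+\frac{\delta_{i_ki_{k+1}}r_{i_k}}{x_k-x_{k+1}}\qquad(k\geq1),\label{eq:tau}\\
\omega_{k,j}[p]&\mapsto\sum_{b\le k,\ i_b=j}p(x_b)\,
\frac{\prod_{a\le k,\ i_a\ne j}Q_{i_aj}(x_a,x_b)}{\prod_{a\le k,\ i_a=j,\ a\ne b}(x_a-x_b)}\,\eta_b .
\label{eq:omega}
\end{align}
In particular $\tau_0\mapsto\eta_1$.
\end{prop}

\begin{proof}
Formula \eqref{eq:tau} is the polynomial representation of $R(m)$: a crossing of equal labels
goes to $r_i$ times a divided difference, and any other crossing goes to $\sigma_k$ or to
$Q_{ij}\sigma_k$. These elements of $\cP_m\rtimes S_m$ satisfy the KLR relations by
\cite[\S3.2]{Ro}; see also \cite[\S2.3]{KL1}. (The scalars $r_i$ only rescale crossings.)

The elements \eqref{eq:omega} are linear in the $\eta_b$. So they commute with $P_m$,
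anticommute with each other, and square to zero. Summed over $\bi$, they are invariant under
$S_k\times S_{m-k}$, so they commute with $\tau_l$ for $l\ne k$. They vanish for $k=0$. In
\eqref{eq:f1}, the factor $x_k-x_b$ kills the term $b=k$ and cancels the denominator with $a=k$
in the other terms. Relation \eqref{eq:f2} splits off the factor with $a=k$ from the numerator.

By \eqref{eq:conj}, the left-hand side of \eqref{eq:f3} goes to
$Q_{i_kj}(x_k,x_{k+1})\,\sigma_k(\omega_{k,j}[p])$. Its coefficient of $\eta_{k+1}$ agrees with
that of $\omega_{k+1,j}[p]$, and $\eta_k$ does not occur in any term. For $b<k$, the
coefficients of $\eta_b$ in the three terms of \eqref{eq:f3} are its coefficient in
$\omega_{k-1,j}[p]$ multiplied respectively by
\[
\frac{Q_{i_kj}(x_k,x_{k+1})}{x_{k+1}-x_b},\qquad\frac{Q_{i_kj}(x_k,x_b)}{x_{k+1}-x_b},
\]
and the difference of these two fractions.
\end{proof}

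\subsection{A basis of type $B$}

Let $W_m=\langle s_0,\dots,s_{m-1}\rangle$ be the Coxeter group of type $B_m$, with
$(s_0s_1)^4=1$. For each $w\in W_m$ choose any reduced word, and let $\tau_w$ be the
corresponding product of the elements $\tau_0,\dots,\tau_{m-1}$.

\begin{thm}\label{thm:basis}
The $\tau_w$ form a basis of $A_m$ as a left $P_m$-module, and $A_m\to\cA_m$ is injective.
\end{thm}

\begin{proof}
Since $\tau_kP_m\subset P_m\tau_k+P_m$, the words in $\tau_0,\dots,\tau_{m-1}$ span $A_m$ over
$P_m$. Modulo the span of shorter words, $\tau_k^2=0$ and the braid relations of $W_m$ hold up
to sign. By the word property of Coxeter groups \cite[Theorem~3.3.1]{BB}, braid moves connect
any two reduced words of an element, and they turn a non-reduced word into one with two equal
adjacent letters. By induction on length, the $\tau_w$ span $A_m$.

It follows that the $\cP_m$-span of the images of the $\tau_w$ is stable under left
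multiplication by $\cP_m$ and by the $\tau_k$. These generate $\cA_m$, so the span is all of
$\cA_m$. But $\cA_m$ is free of rank $2^mm!=|W_m|$ over the commutative ring $\cP_m$, and a
spanning set of this size is a basis. Both claims follow.
\end{proof}

From now on we view $A_m$ inside $\cA_m$. We also view it inside $A_{m+1}$, through
$1_\bi\mapsto\sum_i1_{\bi i}$. In $\cA_{m+1}$ we write
\[
x=x_{m+1},\qquad\eta=\eta_{m+1},\qquad e_i=\sum_{\bi\in I^m}1_{\bi i},\qquad
\theta=\tau_m\cdots\tau_1\tau_0\tau_1\cdots\tau_m .
\]
Let $t_k$ be the product of the first $k$ letters of $\theta$, so that $t_0=1$ and
$t_{2m+1}=\theta$.

\begin{cor}\label{cor:free}
The left $A_m[x]$-module $e_iA_{m+1}$ is free with basis $e_it_0,\dots,e_it_{2m+1}$.
\end{cor}

\begin{proof}
The initial segments of the reduced word $s_m\cdots s_1s_0s_1\cdots s_m$ are the minimal length
representatives of $W_m\backslash W_{m+1}$. So in Theorem~\ref{thm:basis} we may take the
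$\tau_wt_k$, with $w\in W_m$, as the basis of $A_{m+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formality}\label{sec:formal}

Put $\phi_i(x)=(-x)^{n_i}$ for $i\in I_f$ and $\phi_i=0$ for $i\in I_r$. The Koszul
differential
\[
d(\cP_m)=0,\qquad d(\eta_a1_\bi)=\phi_{i_a}(x_a)1_\bi
\]
is $S_m$-equivariant, so it makes $\cA_m$ a dg-algebra with $d(S_m)=0$. It kills dots and
crossings and sends $\tau_01_\bi$ to $\phi_{i_1}(x_1)1_\bi$. Hence it preserves $A_m$, where it
is the differential $d_N$ of \cite{NV}.

\begin{defn}[\cite{NV}]
The algebra $\bar A_m=R_\p^N(m)$ is the quotient of $A_m$ by the two-sided ideal generated by
the elements $\tau_01_\bi$ and $x_1^{n_{i_1}}1_\bi$ with $i_1\in I_f$.
\end{defn}

\begin{thm}\label{thm:formal}
The projection $(R_\bo(m),d_N)\to(R_\p^N(m),0)$ is a quasi-isomorphism.
\end{thm}

We prove it together with the following statement.

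\begin{prop}\label{prop:proj}
The left module $e_i\bar A_{\nu+\alpha_i}$ and the right module $\bar A_{\nu+\alpha_i}e_i$ are
projective over $\bar A_\nu$. For every graded right $\bar A_\nu$-module $M$, the projection
\[
M\otimes_{A_\nu}e_iA_{\nu+\alpha_i}\to M\otimes_{\bar A_\nu}e_i\bar A_{\nu+\alpha_i}
\]
is a quasi-isomorphism.
\end{prop}

\subsection{An odd element}\label{sec:y}

Fix $i\in I$ and $\nu$ with $|\nu|=m$. Put $e=\sum_{\bi\in\Seq(\nu)}1_{\bi i}$ and
\[
G(x)=\sum_{\bi\in\Seq(\nu)}\ \prod_{a:\,i_a\ne i}Q_{i_ai}(x_a,x)\,1_\bi,\qquad
D(x)=\sum_{\bi\in\Seq(\nu)}\ \prod_{a:\,i_a=i}\frac{(x-x_a)^2}{-r_i^2}\,1_\bi .
\]
These are monic polynomials in $x$, of degrees $\sum_{j\ne i}d_{ij}\nu_j$ and $2\nu_i$. Their
coefficients are $S_m$-invariant, hence central in $\cA_\nu$.

\begin{lem}\label{lem:y}
The element $y=G(x)\,\eta\,e$ lies in $A_{m+1}$. It supercommutes with $A_\nu[x]$, and
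$dy=\phi_i(x)G(x)e$.
\end{lem}

\begin{proof}
The last two claims are evident in $\cA_{m+1}$. For the first, we show by induction on $k$ that
$A_{m+1}$ contains
\[
y_k=\sum_{\bi\in I^{m+1}}\ \prod_{a<k,\ i_a\ne i_k}Q_{i_ai_k}(x_a,x_k)\,\eta_k1_\bi .
\]
We have $y_1=\tau_0$. If $i_k\ne i_{k+1}$, then $y_{k+1}1_\bi=\tau_ky_k\tau_k1_\bi$ by
\eqref{eq:conj}. If $i_k=i_{k+1}$, then $y_{k+1}1_\bi=\sigma_ky_k\sigma_k1_\bi$, and
$\sigma_k1_\bi=\bigl(1+r_{i_k}^{-1}(x_{k+1}-x_k)\tau_k\bigr)1_\bi$ lies in $A_{m+1}$.
Finally, $y=y_{m+1}e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formal} and Proposition~\ref{prop:proj}}\label{sec:pf}

Grade $A_m$ by the number of floating dots with subscript in $I_f$, and call this the
\emph{level}. The differential lowers the level by one. By Lemma~\ref{lem:tight}, the homology
in level $0$ is $\bar A_m$. So we must show that there is no homology in positive level. This
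is clear for $A_0=\Bbbk$. We assume it for $A_m$ and prove it for each summand $eA_{m+1}$ of
the complex $A_{m+1}$.

In Corollary~\ref{cor:free}, the elements $et_0,\dots,et_m$ are cycles of homological degree
$0$. The other $et_k$ have homological degree $1$, so their differentials lie in the span of
the former. Thus $eA_{m+1}$ is the cone of a map between direct sums of shifts of the dg-module
$A_\nu$, and $-\otimes_{A_\nu}eA_{m+1}$ preserves quasi-isomorphisms. By the induction
hypothesis, the projection
\[
eA_{m+1}\to T:=\bar A_\nu\otimes_{A_\nu}eA_{m+1}
\]
is a quasi-isomorphism. The complex $T=(T_1\xrightarrow{\,d\,}T_0)$ lies in levels $1$ and $0$,
and both terms are free over $\bar A_\nu[x]$.

We claim that $d\colon T_1\to T_0$ has an $\bar A_\nu$-linear left inverse. The floating dot in
$et_k$ has subscript $i$, so $T_1=0$ when $i\in I_r$. Let $i\in I_f$, so that $f=\phi_iG$ is
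monic. Since $y$ supercommutes with $A_\nu$, left multiplication by $y$ descends to $T$. It
raises the level, so it kills $T_1$. For $\xi\in T_1$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
0=d(y\xi)=f\xi-y\,d\xi .
\end{equation}
Hence multiplication by $y$, followed by taking the quotient in the Euclidean division by $f$,
is the required left inverse.

Therefore the dg-module $T$ over $\bar A_\nu$ is the direct sum of the contractible module
$T_1\oplus dT_1$ and a projective module in level $0$. The latter is the level $0$ homology
$e\bar A_{m+1}$. This completes the induction and proves Proposition~\ref{prop:proj}, where the
assertion on $\bar A_{\nu+\alpha_i}e_i$ follows by applying $\psi$. \qed

\begin{rem}
Equation \eqref{eq:leibniz} takes the place of \cite[Theorem~4.15]{KK} and of the computation
of $P\circ\bar d_N$ in \cite[\S4]{NV}.
\end{rem}

\subsection{Acyclic weights}

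\begin{lem}\label{lem:acyclic}
If $i\in I_f$ and $\nu_i>n_i+\sum_{j\ne i}d_{ij}\nu_j$, then $A_\nu$ is acyclic.
\end{lem}

\begin{proof}
Choose $\ell\ge0$ such that the monic polynomial $h(x)=x^\ell\phi_i(x)G(x)$ has degree
$\nu_i-1$. By \eqref{eq:omega}, for $\bi\in\Seq(\nu)$,
\[
d\bigl(\omega_{m,i}[z^\ell]\bigr)1_\bi=\sum_{b:\,i_b=i}
\frac{h(x_b)}{\prod_{a\ne b,\ i_a=i}(x_a-x_b)}\,1_\bi .
\]
By Lagrange interpolation, the sum is the leading coefficient of $h$ up to sign. So the unit of
$A_\nu$ is a boundary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutator relations}\label{sec:action}

We denote grading shifts by monomials and the homological shift by $[1]$. For dg-modules $M$
over $A_\nu$ and $M'$ over $A_{\nu+\alpha_i}$, put, as in \cite{NV},
\begin{align*}
\F_iM&=A_{\nu+\alpha_i}e_i\otimes_{A_\nu}M,&
\E_iM'&=\lambda_i^{-1}q_i^{1+\alpha_i^\vee(\nu)}e_iM',\\
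\K_iM&=\lambda_iq_i^{-\alpha_i^\vee(\nu)}M,&
\Q_iM&=\textstyle\bigoplus_{\ell\ge0}q_i^{1+2\ell}M .
\end{align*}
The same formulas with $\bar A$ in place of $A$ define functors $\F_i^N$ and $\E_i^N$ on graded
$R_\p^N$-modules. They are exact by Proposition~\ref{prop:proj}. For $n\in\bN$ let
$[n]_{q_i}\id=\bigoplus_{\ell=0}^{n-1}q_i^{1-n+2\ell}\id$.

\begin{thm}\label{thm:ses}
There are natural isomorphisms $\F_i\E_j\cong\E_j\F_i$ for $i\ne j$, and natural short exact
sequences of dg-modules
\[
0\to\F_i\E_i\to\E_i\F_i\to\cone\bigl(\Q_i\K_i\to\Q_i\K_i^{-1}\bigr)\to0 .
\]
\end{thm}

\begin{thm}\label{thm:cyc}
We have $\F_i^N\E_j^N\cong\E_j^N\F_i^N$ for $i\ne j$. For $i\in I_r$ we have a natural short
exact sequence
\[
0\to\F_i^N\E_i^N\to\E_i^N\F_i^N\to\Q_i\K_i^{-1}\oplus\Q_i\K_i[1]\to0 .
\]
For $i\in I_f$ and $\rho=n_i-\alpha_i^\vee(\nu)$, we have natural isomorphisms on
$\bar A_\nu$-modules
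\begin{align*}
\E_i^N\F_i^N&\cong\F_i^N\E_i^N\oplus[\rho]_{q_i}\id&&\text{if }\rho\ge0,\\
\F_i^N\E_i^N&\cong\E_i^N\F_i^N\oplus[-\rho]_{q_i}\id&&\text{if }\rho\le0 .
\end{align*}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:ses}}

Let $e_i'$ and $t_k'$ be the analogues in $A_m$ of $e_i$ and $t_k$. The cycle $\tau_m$ commutes
with $A_{m-1}$, so there is a map of dg-bimodules
\[
u\colon A_m\otimes_{A_{m-1}}A_m\to A_{m+1},\qquad a\otimes b\mapsto a\tau_mb .
\]
For $m=0$ the source is understood to be zero.

\begin{lem}\label{lem:mackey}
The map $u$ is injective, and
$A_{m+1}=\im u\oplus\bigoplus_i\bigl(A_m[x]e_i\oplus A_m[x]e_i\theta\bigr)$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:free}, the source is a free left $A_m$-module on the elements
$1\otimes x_m^\ell e_j't_k'$ with $\ell\ge0$, $j\in I$ and $0\le k\le2m-1$. Modulo
$\bigoplus_iA_m[x]e_i$, the map $u$ sends such an element to $x^\ell e_jt_{k+1}$. Now apply
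Corollary~\ref{cor:free} again.
\end{proof}

Since $A_m[x]$ and $\theta$ commute with the $e_i$, for $i\ne j$ the map $u$ restricts to an
isomorphism
\[
q^{-(\alpha_i|\alpha_j)}A_me_i'\otimes_{A_{m-1}}e_j'A_m\cong e_jA_{m+1}e_i .
\]
After inserting the shifts, this says that $\F_i\E_j\cong\E_j\F_i$.

For $i=j$, keep the notation of Section~\ref{sec:y} and put
\[
B'=q_i^{-2}A_\nu e_i'\otimes_{A_{m-1}}e_i'A_\nu,\qquad
B=eA_{m+1}e=u(B')\oplus A_\nu[x]e\oplus A_\nu[x]e\theta .
\]
Write an element of $e\cA_{m+1}e$ as $\sum_{w\in S_{m+1}}h_ww$. Discard the terms with
$w\notin S_m$, and expand the remaining coefficients in powers of $x^{-1}$. This is possible
because the denominators that involve $x$ are monic in $x$. Both operations commute with $d$,
and with left and right multiplication by $\cA_\nu[x]$. So we obtain a map of dg-bimodules over
$A_\nu[x]$,
\[
\epsilon\colon B\to\cA_\nu\pp{x^{-1}}\oplus\cA_\nu\pp{x^{-1}}\,\eta,\qquad
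\epsilon(b)=\epsilon_0(b)+\epsilon_1(b)\eta,
\]
with $\epsilon(e)=1$. Let $A^-=x^{-1}A_\nu[[x^{-1}]]$.

\begin{lem}\label{lem:eps}
We have $\epsilon(u(B'))\subset A^-$, $\epsilon_1(e\theta)=G/D$, and
$\epsilon_0(e\theta)\in A_\nu\pp{x^{-1}}$.
\end{lem}

\begin{proof}
The bimodule $u(B')$ is generated by $e\tau_me$. By \eqref{eq:tau} we have
$\epsilon(e\tau_me)=r_i(x_m-x)^{-1}e_i'$, which lies in $A^-$.

Next, substitute \eqref{eq:tau} in $\theta=\tau_m\cdots\tau_1\eta_1\tau_1\cdots\tau_m$, expand,
and move the permutations to the right. A term contains $\eta_{m+1}$ only if $g_k$ was chosen
in every factor on the left of $\eta_1$. Its permutation then fixes $m+1$ only if $g_k$ was
also chosen in every factor on the right. By \eqref{eq:conj}, this one term is
$e\,g_m\cdots g_1\eta_1g_1\cdots g_m=(G/D)\eta e$.

Finally, Lemma~\ref{lem:y} lets us write $y=b+pe\theta$ with $b\in u(B')\oplus A_\nu[x]e$ and
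$p\in A_\nu[x]$. We have $\epsilon(y)=G\eta$ and $\epsilon(b)\in A_\nu\pp{x^{-1}}$. Applying
$\epsilon_1$ gives $p=D$. Applying $\epsilon_0$ then gives
$\epsilon_0(e\theta)=-D^{-1}\epsilon(b)\in A_\nu\pp{x^{-1}}$.
\end{proof}

Put $\vartheta=(G/D)\eta$. It supercommutes with $A_\nu$, and has internal degree
$\lambda_i^2q_i^{-2\alpha_i^\vee(\nu)}$ and homological degree $1$. By the lemma, $\epsilon$
takes values in the dg-bimodule $A_\nu\pp{x^{-1}}\oplus A_\nu[x]\vartheta$. The quotient of the
latter by $A^-$ is the dg-bimodule over $A_\nu$
\begin{equation}\label{eq:C}
C=A_\nu[x]\oplus A_\nu[x]\vartheta,\qquad
d(x^\ell\vartheta)=\Bigl(\frac{x^\ell\phi_i(x)G(x)}{D(x)}\Bigr)_+,
\end{equation}
where $(-)_+$ is the polynomial part. The induced map $\pi\colon B\to C$ kills $u(B')$. For
$p\in A_\nu[x]$, it sends $pe$ to $p$, and $pe\theta$ to $p\vartheta$ plus an element of
$A_\nu[x]$. Hence
\begin{equation}\label{eq:ses}
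0\to B'\xrightarrow{\ u\ }B\xrightarrow{\ \pi\ }C\to0
\end{equation}
is an exact sequence of dg-bimodules. It stays exact after tensoring with a dg-module, since
$C$ is free as a graded right module. After the shift
$\lambda_i^{-1}q_i^{1+\alpha_i^\vee(\nu)}$, its three terms represent the three functors in
Theorem~\ref{thm:ses}. \qed

\begin{exe}
For $\mathfrak{sl}_2$ with $m=1$ and $r_i=1$, we have
$\theta=(x_1-x)^{-2}(\eta_1-\eta)(1-\sigma_1)$. So
$\epsilon(\theta)=(x_1-x)^{-2}\eta_1+\vartheta$ with $\vartheta=-(x_1-x)^{-2}\eta$, and
$\pi(\theta)=\vartheta$.
\end{exe}

\subsection{Proof of Theorem~\ref{thm:cyc}}\label{sec:cyc}

Consider the projections
\[
A_me_i'\otimes_{A_{m-1}}e_j'A_m\to\bar A_me_i'\otimes_{A_{m-1}}e_j'A_m
\to\bar A_me_i'\otimes_{\bar A_{m-1}}e_j'\bar A_m .
\]
The first is a quasi-isomorphism by Theorem~\ref{thm:formal}, because tensoring with $e_j'A_m$
preserves quasi-isomorphisms (Section~\ref{sec:pf}). The second is one by
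Proposition~\ref{prop:proj}. So the case $i\ne j$ follows by taking homology. Likewise $H(B')$
and $H(B)$ lie in level $0$ and, after the shift above, they represent $\F_i^N\E_i^N$ and
$\E_i^N\F_i^N$. By Theorem~\ref{thm:formal}, we may compute $H(C)$ after replacing $A_\nu$ with
$\bar A_\nu$ in \eqref{eq:C}.

If $i\in I_r$, then $\phi_i=0$ and $H(C)=\bar A_\nu[x]\oplus\bar A_\nu[x]\vartheta$ lies in
level $0$. The connecting map of \eqref{eq:ses} lowers the level, so it vanishes. This gives
the stated sequence.

Let $i\in I_f$. The series $\phi_iG/D$ is monic of degree $\rho$ and has central coefficients.
So $d(x^\ell\vartheta)$ is monic of degree $\ell+\rho$ when $\ell+\rho\ge0$, and is zero
otherwise. The long exact sequence of \eqref{eq:ses} therefore reads
\[
0\to\bigoplus_{0\le\ell<-\rho}\bar A_\nu\,x^\ell\vartheta\xrightarrow{\ \delta\ }H(B')\to H(B)
\to\bigoplus_{0\le\ell<\rho}\bar A_\nu\,x^\ell\to0 .
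\]
After the shift, which is now $q_i^{1-\rho}$, the internal degrees of the outer terms are the
required ones. It remains to split this sequence of bimodules. For $\rho\ge0$, the map
$x^\ell\mapsto x^\ell e$ does so.

For $\rho<0$, compose $\epsilon u\colon B'\to A^-$ with the reduction of coefficients to
$\bar A_\nu$, and keep only the powers $x^{-1},\dots,x^\rho$. This induces a bimodule map
\[
\Phi\colon H(B')\to\bigoplus_{\rho\le k<0}\bar A_\nu\,x^k .
\]
For $\ell<-\rho$, choose $b\in B$ with $\epsilon(b)=x^\ell\vartheta+b_0$ and $b_0\in A^-$. Then
$\delta(x^\ell\vartheta)$ is the class of $u^{-1}(db)$, and
\[
\epsilon(db)=x^\ell\phi_iG/D+db_0 .
\]
The coefficients of $db_0$ vanish in $\bar A_\nu$, so $\Phi\delta(x^\ell\vartheta)$ is monic of
degree $\ell+\rho$. Thus $\Phi\delta$ is triangular with invertible diagonal, and $\delta$
splits. \qed

\begin{rem}
For $\p=\g$, the polynomials in \eqref{eq:C} occur, up to normalization, as Euclidean quotients
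in \cite[\S5]{KK}.
\end{rem}

\subsection{Serre relations}

Let $i\ne j$, $n=d_{ij}+1$ and $\mu=n\alpha_i+\alpha_j$. By \cite[Proposition~6]{KL2} and
\cite[\S3.2]{Ro}, there is an isomorphism of graded $R(\mu)$-modules
\begin{equation}\label{eq:serre}
\bigoplus_{a\text{ even}}\begin{bmatrix}n\\a\end{bmatrix}_{q_i}R(\mu)1_{i^aji^{n-a}}\cong
\bigoplus_{a\text{ odd}}\begin{bmatrix}n\\a\end{bmatrix}_{q_i}R(\mu)1_{i^aji^{n-a}} .
\end{equation}

\begin{prop}\label{prop:serre}
The isomorphism \eqref{eq:serre} remains true when $R(\mu)1_{i^aji^{n-a}}$ is replaced with
$\F_i^{n-a}\F_j\F_i^a$, or with $\E_i^a\E_j\E_i^{n-a}$. The same holds for the functors
$\F_i^N$ and $\E_i^N$.
\end{prop}

\begin{proof}
Map $R(\mu)$ to $A_{\nu+\mu}$ using the last $n+1$ strands. The image consists of cycles that
commute with $A_\nu$. Apply $A_{\nu+\mu}\otimes_{R(\mu)}-$ to \eqref{eq:serre}, and
$-\otimes_{R(\mu)}A_{\nu+\mu}$ to its image under $\psi$; then do the same with $\bar A$. The
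total shift in a product of the $\E$'s does not depend on their order, because
$q_i^{1+\alpha_i^\vee(\nu)}=q^{((\nu+\alpha_i|\nu+\alpha_i)-(\nu|\nu))/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The categorification theorem}\label{sec:cat}

In this section $\Bbbk$ is a field of any characteristic.

\subsection{Asymptotic Grothendieck groups}

We recall the setting of \cite[\S6]{NV} and \cite{Na}. Let $\Gamma\cong\bZ^{1+|I_r|}$ be the
group of internal degrees, with an additive total order such that $0\prec q\prec\lambda_j$ for
$j\in I_r$. A subset of $\Gamma$ is \emph{cone bounded} if it lies in a translate of a cone
spanned by finitely many elements $\succ0$. Series with cone bounded support form a ring
$\bZ\pp{q,\Lambda}$, and with rational coefficients they form a field $\bK=\bQ\pp{q,\Lambda}$
\cite{AK}. A vector space $W$ with internal and homological gradings is \emph{c.b.l.f.} (cone
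bounded, locally finite) if its support in $\Gamma$ is cone bounded and each internal degree
has finite total dimension. It then has an Euler characteristic $\chi(W)\in\bZ\pp{q,\Lambda}$.

Let $\cD_\nu$ be the full subcategory of the derived category of $(A_\nu,d)$ formed by the
dg-modules with c.b.l.f.\ homology, and put $\cM^\p(\Lambda,N)=\bigoplus_\nu\cD_\nu$. The
\emph{asymptotic Grothendieck group} $\KO(\cD_\nu)$ is the quotient of the triangulated
Grothendieck group $K_0(\cD_\nu)$ by the relations
\begin{equation}\label{eq:asymp}
[Y]-[X]=\sum_{r\ge0}[Z_r]:=\Bigl[\bigoplus_{r\ge0}Z_r\Bigr].
\end{equation}
Here either $Y$ is the Milnor (homotopy) colimit of a sequence $X=M_0\to M_1\to\cdots$, or $X$
is the Milnor limit of a tower $\cdots\to M_1\to M_0=Y$. If $f_r$ denotes the $r$th arrow, one
requires that $[Z_r]=[\cone f_r]$ in $K_0(\cD_\nu)$, and that $\bigoplus_r\cone f_r$ and
$\bigoplus_rZ_r$ lie in $\cD_\nu$. The ring $\bZ\pp{q,\Lambda}$ acts by
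$\chi(W)[M]=[W\otimes M]$, and ${}_\bQ\KO$ denotes the extension of scalars to $\bK$.

\subsection{Characters}

For $M\in\cD_\nu$ put
\[
\ch M=\bigl(\chi(1_\bi H(M))\bigr)_{\bi\in\Seq(\nu)}\in\bZ\pp{q,\Lambda}^{\Seq(\nu)}.
\]
We use the following theorem of Khovanov and Lauda (\cite[\S2.5, Theorem~3.17]{KL1} and
\cite{KL2}), whose proof does not depend on the choice of scalars. \emph{Up to shift and
isomorphism, $R(\nu)$ has finitely many graded simple modules. They are finite dimensional, and
their characters are linearly independent over $\bZ[q,q^{-1}]$.} These characters are then
also independent over $\bK$.

The homology $H_0(A_\nu)$ in homological degree $0$ is a quotient of $R(\nu)$. Let $\mathcal S$
be a set of representatives of its graded simple modules up to shift, viewed as dg-modules over
$A_\nu$. General results of the following kind are in \cite{Na}; in our case a direct argument
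suffices.

\begin{prop}\label{prop:K0}
The map $\ch$ is well defined and injective on $\KO(\cD_\nu)$. This group is free over
$\bZ\pp{q,\Lambda}$ with basis $\{[S]\}_{S\in\mathcal S}$.
\end{prop}

\begin{proof}
The map $\ch$ is additive on triangles. Consider a relation \eqref{eq:asymp} and fix an
internal degree. In that degree, for large $r$, the map $f_r$ is a quasi-isomorphism and $Z_r$
is acyclic. So the homology of the Milnor limit or colimit is the stable value of $H(M_r)$, and
$\ch$ respects the relation by telescoping.

Let $M\in\cD_\nu$. Since $A_\nu$ lies in non-negative homological degrees, the usual
truncations $M_{\ge h}$ are dg-submodules. The cone of $M_{\ge h+1}\to M_{\ge h}$ is
quasi-isomorphic to the $H_0(A_\nu)$-module $H_h(M)$, placed in degree $h$. The tower
$(M_{\ge r})_{r\ge0}$ has Milnor limit $0$, and the sequence $(M_{\ge-r})_{r\ge0}$ has Milnor
colimit $M$. By \eqref{eq:asymp} we get $[M]=[M']$, where $M'$ is $H(M)$ with zero differential
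and with $A_\nu$ acting through $H_0(A_\nu)$.

Choose a linear form $L\colon\Gamma\to\bZ$ that is positive on $q$ and on the generators of a
cone bounding $M'$. It exists by Gordan's theorem, since no non-trivial combination of these
elements with coefficients in $\bN$ is zero. Let $M_r\subset M'$ be the submodule generated by
the internal degrees on which $L\ge r$. It has finite codimension, and it equals $M'$ for
$r\ll0$. The $q$-degrees of $R(\nu)$ are bounded below, so $M_r$ vanishes in any given degree
for $r\gg0$. Hence this tower has Milnor limit $0$. Apply \eqref{eq:asymp} with $Z_r$ the
direct sum of the composition factors of $M_r/M_{r+1}$. Since $\bigoplus_rZ_r$ has the same
graded dimension as $M'$, we obtain
\[
[M]=\sum_{S\in\mathcal S}[W_S\otimes S]
\]
for some c.b.l.f.\ spaces $W_S$.

Every element of $\KO(\cD_\nu)$ is the class of an object $M$. If $\ch M=0$, then all
$\chi(W_S)$ vanish by independence of characters. In that case $W_S\otimes S$ is the Milnor
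colimit of its partial sums over the internal degrees of $W_S$, and each cone has class zero.
Relation \eqref{eq:asymp} with $Z_r=0$ gives $[W_S\otimes S]=0$. So $\ch$ is injective, and its
image is freely spanned by the $\ch S$.
\end{proof}

The same proof applies if one also requires the homology to be bounded below, as in \cite{Na}.

\subsection{Identification of the module}

\begin{thm}\label{thm:main}
The functors $\E_i,\F_i$ make ${}_\bQ\KO(\cM^\p(\Lambda,N))$ a weight module over $U_q(\g)$,
and this module is isomorphic to $M^\p(\Lambda,N)$.
\end{thm}

\begin{proof}
Put $V_\nu={}_\bQ\KO(\cD_\nu)$ and $V=\bigoplus_\nu V_\nu$. By Proposition~\ref{prop:K0} and
the independence of characters over $\bK$, the map $\ch$ embeds $V_\nu$ in $\bK^{\Seq(\nu)}$.

The complex $1_\bi\E_iM$ is a shift of $1_{\bi i}M$. Applying $\psi$ to
Corollary~\ref{cor:free} and arguing as in Section~\ref{sec:pf}, we see that $1_\bj\F_iM$ is
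the cone of a natural map between two finite sums of shifts of complexes
$\Bbbk[x]\otimes1_\bi M$. The shifts and the words $\bi$ that occur do not depend on $M$. So
both functors preserve quasi-isomorphisms and c.b.l.f.\ homology, and both act on characters by
fixed matrices over $\bZ\pp{q,\Lambda}$. They therefore induce $\bK$-linear operators $E_i,F_i$
on $V$.

These operators satisfy the Serre relations by Proposition~\ref{prop:serre}. Let $K_i=[\K_i]$.
Theorem~\ref{thm:ses} gives
\[
E_iF_j-F_jE_i=\delta_{ij}\frac{q_i}{1-q_i^2}\,(K_i^{-1}-K_i)
=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\]
so $V$ is a weight module.

We check the hypotheses of Lemma~\ref{lem:recognition}. Since $A_0=\Bbbk$, we have
$\dim V_0=1$. For $i\in I_f$, Lemma~\ref{lem:acyclic} gives $V_{\nu+k\alpha_i}=0$ for $k\gg0$,
so $F_i$ is locally nilpotent. Finally, if $E_i$ kills $v\in V_\nu$, then $\ch v$ vanishes on
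every word ending in $i$. Hence there is no singular vector in degree $\nu\ne0$. We conclude
that $V\cong M^\p(\Lambda,N)$.
\end{proof}

The isomorphism can be normalized to send $[A_0]$ to the highest weight vector $v$. It then
sends $[A_\nu1_\bi]$ to $F_{i_m}\cdots F_{i_1}v$. By Theorem~\ref{thm:formal}, the category
$\cM^\p(\Lambda,N)$ is also the c.b.l.f.\ derived category of $(R_\p^N,0)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
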